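# Long Story Sharp: The Exact Range of Omitted Variable Bias in Causal Machine Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov, Cinelli, Newey, Sharma and Syrgkanis bound the omitted variable bias of a linear functional of a regression by two partial $R^2$ values and a correlation. They leave the general question of sharpness open. We determine the exact range of the bias under the same restrictions, for every observed distribution with a square-integrable outcome. The range has an explicit formula for average potential outcomes, effects on the treated and shift policies. For the average treatment effect it is the value of a linear program. For these parameters no observed distribution makes the original bound sharp at all confounding strengths, and we find exactly the strengths at which it is sharp. For average causal derivatives it is always sharp. In the partially linear model it is sharp at all strengths if and only if the standardized residuals are conditionally rotation invariant.

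## 1. Introduction

A sensitivity analysis asks how far an unobserved confounder of a given strength can move a causal estimate. Any valid bound on this distance can show that a finding is robust. To show that a finding is fragile, one must know that some confounder produces the reported bias.

Chernozhukov, Cinelli, Newey, Sharma and Syrgkanis (2026), henceforth CCNSS, study parameters $\theta$ that are linear functionals of a "long" regression, which includes the confounder. Their main theorem writes the gap between $\theta$ and its "short" counterpart $\theta_s$ as a covariance. It implies

$$|\theta-\theta_s|\le \bar\rho\,C_Y\,C_D\,S. \tag{1}$$

Here $S$ is identified, $C_Y$ and $C_D$ limit the explanatory power of the confounder, and $\bar\rho$ limits a correlation. CCNSS prove that (1) is sharp in a homoskedastic Gaussian partially linear model. They note that it can fail to be sharp for bounded outcomes, and they leave a broader characterization to future work.

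In this paper we replace (1) by the exact range of the bias. The bound (1) is a Cauchy–Schwarz inequality, so it uses the data only through second moments. We use instead the Fenchel–Young inequality for a strongly convex function. Our main result, Theorem 2, shows that the best such function gives the sharp bound. It applies to all five classes of nonparametric estimands in CCNSS, and the same duality handles their partially linear model. The leading cases are as follows.

| Target | Exact range | Is (1) sharp at all confounding strengths? |
|---|---|---|
| Average potential outcome, effect on the treated (ATT), shift policy | Explicit formula (Theorem 1) | For no observed law |
| Average treatment effect (ATE) | Linear program (Theorem 3) | For no observed law |
| Average causal derivative (ACD) | Given by (1) (Theorem 4) | For every observed law |
| Partially linear coefficient | Moment inequalities (Theorem 5) | Exactly under rotation invariance |

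For the first two rows, Theorem 4 also gives a necessary and sufficient condition for (1) to be sharp at a given strength.

### Related Literature

The $R^2$ parameterization comes from the linear theory of Cinelli and Hazlett (2020). Wang et al. (2026) refine the CCNSS decomposition for the ATT, and Yen (2026) extends it to instrumental variables. Huang and Pimentel (2025) give a related variance-based bound.

The closest sharp result is due to Zhang and Zhao (2022). They bound one average potential outcome under a second-moment restriction on the propensity ratio, and they find hinge-shaped optimal weights. They place no restriction on the outcome side, and they do not establish sharpness for the ATE. Apart from how covariate values are weighted, their solution corresponds to the case $r=0$ of our Theorem 1. That case also has the form of the $\chi^2$ dual in distributionally robust optimization (Duchi and Namkoong, 2021). Dorn and Guo (2023) and Jin, Ren and Zhou (2022) treat other restrictions on selection. To our knowledge, the identified set under both $R^2$ restrictions of CCNSS has not been derived before.

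Several of our tools come from information design: concavification (Kamenica and Gentzkow, 2011), convex dual prices (Dworczak and Martini, 2019; Dworczak and Kolotilin, 2024), and the optimality of pooling one tail (Kolotilin, Mylovanov and Zapechelnyuk, 2022). Theorem 4 uses Blackwell's (1953) comparison of binary experiments. The first part of Theorem 5 is a conditional version of a duality of Kramkov and Xu (2022) and Kramkov and Sîrbu (2022). Its second part adapts Eaton's (1986) characterization of spherical laws.

### Overview of the paper

Section 2 solves the problem for policy effects. Section 3 gives the general result and its consequences. Section 4 discusses inference, Section 5 works out an example, and Section 6 concludes. The Appendix contains the deferred proofs.

### Notation

All random elements take values in standard Borel spaces. We write $\|\cdot\|$ for the $L^2$ norm and $x_+=\max(x,0)$. A measurable function $f(v,z)$ has *quadratic growth* if $|f(v,z)|\le \bar f(v)+C|z|^2$ for a constant $C$ and an integrable $\bar f$. Its conjugate in a scalar last argument is $f^*(v,\alpha)=\sup_y\{\alpha y-f(v,y)\}$.

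## 2. Warm-Up: Sharp Bounds for Policy Effects

### 2.1 Problem set-up

We observe the law of $(Y,V)$, where $V=(D,X)$ collects the treatment and the covariates, and $EY^2<\infty$. For a latent $U$, let $g=E[Y\mid V,U]$ and $g_s=E[Y\mid V]$. The target is $\theta=E\,m(V,U,g)$, with $m$ linear in $g$.

A *design* is a law of $(V,U)$, with the observed marginal for $V$, under which this functional is continuous on $L^2$. It has a Riesz representer $\alpha(V,U)$, so that $\theta=E\alpha g$. A *completion* is a law of $(Y,V,U)$ that extends both the observed law and a design. Every completion is compatible with ignorability given $(X,U)$: take $Y(d)$ to be the conditional quantile of $Y$ given $(d,X,U)$ at an independent uniform rank.

We assume that a constant $U$ gives a design. We call this design and its completion *trivial*, and we write $\alpha_s$ and $\theta_s$ for its representer and parameter. Put

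$$\epsilon=Y-g_s,\qquad G=g-g_s,\qquad H=\alpha-\alpha_s,\qquad \sigma=\|\epsilon\|,\qquad \nu=\|\alpha_s\|,$$

and assume $S=\sigma\nu>0$. Lemma 1 and Theorem 2 of CCNSS state that

$$E[H\mid V]=0,\qquad \theta-\theta_s=E\,GH=\rho\,\|G\|\,\|H\|.$$

The last equality defines $\rho$, and we set $\rho=0$ if either norm vanishes.

Fix $R_Y^2\in(0,1]$ and $R_D^2\in(0,1)$, and let $C_Y^2=R_Y^2$ and $C_D^2=R_D^2/(1-R_D^2)$. The two restrictions of CCNSS are

$$\|G\|\le a:=C_Y\sigma,\qquad \|H\|\le b:=C_D\nu. \tag{2}$$

Equivalently,

$$E(Y-g)^2\ge\underline\sigma^2:=\sigma^2-a^2,\qquad E\alpha^2\le\bar\nu^2:=\nu^2+b^2 .$$

Let $\theta_+$ and $\theta_-$ be the supremum and infimum of $\theta$ over completions that satisfy (2). With $\bar\rho=1$, the bound (1) says that $|\theta_\pm-\theta_s|\le ab$. We state results for $\theta_+$. Replacing $Y$ by $-Y$ gives $-\theta_-$.

### 2.2 Sharp bounds for policy functionals

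A *policy functional* has the form

$$m(v,u,g)=\ell_0(v)\,g(v,u)+\ell(v)\,g(Tv,u),$$

where $\ell_0$ and $\ell\ge0$ are bounded and $T$ is measurable. We also require a measurable integer-valued function $N$ with $N(Tv)=N(v)+1$ whenever $\ell(v)>0$. This rules out cycles of $T$. Examples include the following.

- The average potential outcome at level $\bar d$ has $T(d,x)=(\bar d,x)$, $N=\ell_0=1\{d=\bar d\}$ and $\ell=1\{d\ne\bar d\}$. The level $\bar d$ may depend on $x$.
- The negative of the ATT has $T(d,x)=(0,x)$, $N=1-d$ and $\ell=-\ell_0=d/P(D=1)$.
- The effect of raising a continuous treatment by one unit has $T(d,x)=(d+1,x)$, $N=\lfloor d\rfloor$ and $\ell=-\ell_0=1$.

The second term of $m$ is a positive functional. Hence $\alpha=\ell_0+\omega$ with $\omega\ge0$. The function $c(V):=E[\omega\mid V]=\alpha_s-\ell_0$ is identified, and (2) gives $E\omega^2\le\bar\omega^2:=Ec^2+b^2$.

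**Theorem 1 (Sharp OVB: Policy Functionals).** *For a policy functional,*

$$\theta_+=E\ell_0Y+\inf_{r,t,h}\left\{E\,ct+\bar\omega\sqrt{E\max\{(Y-t)_+^2,\ r^2(Y-h)^2\}-r^2\underline\sigma^2}\right\}, \tag{3}$$

*where the infimum is over constants $r\in[0,1]$ and square-integrable functions $t(V)$ and $h(V)$.*

### 2.3 Making sense of the formula

The inequality "$\le$" has a short proof. Since $\omega\ge0$,

$$\theta-E\ell_0Y=E\,ct+E\,\omega(g-t)\le E\,ct+\bar\omega\,\|(g-t)_+\|.$$

Let $\Phi(y)=\max\{(y-t)_+^2,\,r^2(y-h)^2\}$. The function $\Phi(y)-r^2(y-h)^2$ vanishes for $y\le t$. For $y\ge t$ it is the positive part of a convex polynomial. It is therefore convex, and Jensen's inequality given $(V,U)$ yields

$$E(g-t)_+^2\le E\Phi(g)\le E\Phi(Y)-r^2E(Y-g)^2\le E\Phi(Y)-r^2\underline\sigma^2 .$$

The reverse inequality is proved in Appendix B.2.

The choice $r=1$ and $t=h=g_s-ca/b$ gives the CCNSS bound $\theta_s+ab$. The choice $r=0$ ignores $R_Y^2$.

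For $0<r<1$, the equality conditions describe a least favorable confounder. It pools the low outcomes into one group, which has mean $h$ and weight $\omega=0$. It reveals the high outcomes and gives them weight proportional to $Y-t$. Once a group has weight zero, distinguishing among its members would use up explanatory power without adding bias.

## 3. Main Results: Sharp Bounds for General Linear Functionals

### 3.1 Problem set-up

We keep the definitions of Section 2.1. We ask only that independent randomization of the confounder have no effect on the representer.

**Assumption 1 (Independent Randomization).**

(a) If $(V,U)$ is a design and $\xi$ is independent of $(V,U)$, then $(V,(U,\xi))$ is a design with the same representer.

(b) Take two designs with representers $\alpha_0$ and $\alpha_1$. Draw a Bernoulli variable $B$, and then draw $(V,U)$ from design $B$. Then $(V,(B,U))$ is a design with representer $\alpha_B(V,U)$.

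This holds for policy functionals and in Examples 1–5 of CCNSS. In each of them, $\alpha$ depends on the law of $U$ given $V$ only through density ratios or logarithmic derivatives, and an independent factor cancels from these.

We call the operation in (b), applied to two completions, *mixing*. It averages the triple $(\|G\|^2,\|H\|^2,\theta)$.

### 3.2 Sharp bounds for linear functionals

A *certificate* is a triple $(\lambda,\mu,f)$ such that $\lambda,\mu>0$, $\lambda\mu\le1$, $f(v,y)$ has quadratic growth, and $f(v,y)-\mu y^2/2$ is convex in $y$. Its value is

$$\mathcal B(\lambda,\mu,f)=Ef(V,Y)-\frac\mu2\underline\sigma^2+\frac\lambda2\bar\nu^2+\sup_{\text{designs}}E\Big[f^*(V,\alpha)-\frac\lambda2\alpha^2\Big]. \tag{4}$$

**Theorem 2 (Sharp OVB: General).** *Let Assumption 1 hold.*

*(i) We have $\theta_+=\inf\mathcal B(\lambda,\mu,f)$, where the infimum is over all certificates.*

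*(ii) Suppose that $E\alpha^2$ is unbounded over designs. Then each $\theta\in(\theta_-,\theta_+)$ arises from a completion with equality in both parts of (2). Hence, under (2) and $|\rho|\le\bar\rho$, the identified set is, up to its endpoints,*

$$[\theta_-,\theta_+]\cap[\theta_s-\bar\rho\,ab,\ \theta_s+\bar\rho\,ab].$$

The hypothesis of (ii) holds for policy functionals with $c\not\equiv0$ (Lemma 3), for the ATE (let the long propensity score approach zero on an event of fixed probability), and for the ACD (Appendix B.4).

The CCNSS bound corresponds to a single certificate. With $\kappa=b/a$, take $\mu=1/\lambda=\kappa$ and $f=\alpha_sy+\kappa(y-g_s)^2/2$. Then $\mathcal B=\theta_s+ab$.

The supremum in (4) does not involve the law of the outcome. For policy functionals and for the ATE it reduces to a concave envelope in one variable. This reduction gives Theorem 1 and the next result.

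### 3.3 The average treatment effect

Let $D$ be binary, $p=P(D=1\mid X)$ and $\pi=P(D=1\mid X,U)$. For the ATE,

$$\alpha=\frac D\pi-\frac{1-D}{1-\pi},\qquad E\alpha^2=E\frac1{\pi(1-\pi)}.$$

One propensity score determines the weights in both arms, so the arms cannot be bounded separately.

**Theorem 3 (Sharp OVB: ATE).** *For the ATE,*

$$\theta_+=\inf\Big\{Ef(D,X,Y)-\frac\mu2\underline\sigma^2+\frac\lambda2\bar\nu^2\Big\}. \tag{5}$$

*The infimum is over $\lambda,\mu>0$ and $f$ of quadratic growth such that $f-\mu y^2/2$ is convex in $y$ and, for almost every $x$,*

$$y_1-y_0\le\pi f(1,x,y_1)+(1-\pi)f(0,x,y_0)+\frac{\lambda}{2\pi(1-\pi)}\quad\text{for all }y_0,y_1\in\mathbb R,\ \pi\in(0,1). \tag{6}$$

The objective and constraints are linear in $(\lambda,\mu,f)$.

**Remark 1 (Binary Outcomes).** If $Y$ is binary, then (6) is needed only for $y_0,y_1\in[0,1]$. Replacing $f-\mu y^2/2$ by its chord over $[0,1]$ preserves this constraint and the objective. It therefore suffices to take $f=\mu y^2/2+t_d(x)y+j_d(x)$.

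### 3.4 When is the Cauchy–Schwarz bound sharp?

Let $Q_v$ be the quantile function of $\epsilon$ given $V=v$, and put $I_v(s)=-\int_0^sQ_v$. This function is concave and vanishes at $0$ and $1$. For a policy functional and $\kappa>0$, define

$$\tau(\kappa)=E\int_0^1\Big(\partial_s\min\{c(V)s,\ \kappa I_V(s)\}\Big)^2ds .$$

For the ATE, define instead

$$K_x(s)=\min\Big\{t\in[0,1]:\ s-t\le\kappa\tfrac{p}{1-p}I_{1,x}(s),\ \ s-t\le\kappa\tfrac{1-p}{p}I_{0,x}(t)\Big\}, \tag{7}$$

$$\tau(\kappa)=E\Big[\frac{(1-p)^2}{p}\int_0^1\big((K_X')^2-1\big)\,ds+\frac{p^2}{1-p}\int_0^1\Big(\frac1{K_X'}-1\Big)ds\Big].$$

For the ACD of a scalar treatment we use the conditions of CCNSS. A design has a conditional density $\varphi(d\mid x,u)$ that is continuously differentiable in $d$ and vanishes at the boundary of its support. Its representer $\alpha=-\partial_d\log\varphi$ is square-integrable. As in CCNSS, the functional is extended from smooth regressions to $L^2$ by $\theta=E\alpha g$.

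**Theorem 4 (Sharpness of the CCNSS Bound).**

*(i) For a policy functional or the ATE, $\theta_+=\theta_s+ab$ if and only if $b^2\le\tau(b/a)$. In that case the bound is attained.*

*(ii) For the same parameters, every observed law and every fixed $R_Y^2$, we have $|\theta_\pm-\theta_s|/(ab)\to0$ as $R_D^2\to1$.*

*(iii) For the ACD, $\theta_\pm=\theta_s\pm ab$ for every observed law and all $R_Y^2$ and $R_D^2$.*

Suppose $\mathrm{Var}(Y\mid V)>0$ almost surely, and $c\not\equiv0$ in the policy case. Then $\tau(\kappa)>0$. Thus, along each ray $b/a=\kappa$, the CCNSS bound is exact up to a positive threshold and is strictly conservative beyond it.

### 3.5 Partially linear models

Now let $g$ and $g_s$ be the partially linear projections of CCNSS, so that $g_s=\theta_sD+f_s(X)$. As in their Theorem 1, neither projection needs to be correctly specified. Let

$$Z=\Big(\frac{D-E[D\mid X]}{\|D-E[D\mid X]\|},\ \frac{Y-g_s}{\|Y-g_s\|}\Big)',\qquad S=\frac{\|Y-g_s\|}{\|D-E[D\mid X]\|},$$

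where both norms are finite and positive. Then $E[Z\mid X]=0$ and $EZZ'=\mathrm I$.

Consider a confounder with partial $R^2$ values exactly $R_Y^2$ and $R_D^2$, and with standardized bias $\beta=(\theta-\theta_s)/S$. By partialling out $(X,U)$, the matrix $E\,\mathrm{Var}(Z\mid X,U)$ equals

$$\Omega=(1-R_D^2)\begin{pmatrix}1&\beta\\ \beta&\beta^2\end{pmatrix}+(1-R_Y^2)\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$

**Theorem 5 (Sharp OVB: Partially Linear Model).**

*(i) A triple $(R_Y^2,R_D^2,\beta)$ is a limit of triples generated by confounders if and only if*

$$\mathrm{tr}(A\Omega)\le Ef(X,Z)$$

*for every symmetric $A$ and every $f\ge0$ of quadratic growth such that $f(x,z)-z'Az$ is convex in $z$.*

*(ii) The bound $|\beta|\le C_YC_D$ is sharp at both ends for all $R_Y^2$ and $R_D^2$ if and only if the law of $Z$ given $X$ is almost surely rotation invariant.*

The Gaussian example of CCNSS is a special case of (ii).

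## 4. Statistical Inference on the Sharp Bounds

The constraint (6) does not involve the observed law. One may therefore choose a feasible $(\lambda,\mu,f)$ by any method on an auxiliary sample, and the objective in (5) is still an upper bound on $\theta_+$. This use of weak duality follows Ji, Lei and Spector (2023).

Hold such a triple fixed, with $Ef(V,Y)^2<\infty$. Under the conditions of Lemma 3 of CCNSS, the debiased estimators $\hat\sigma^2$ and $\hat\nu^2$ are asymptotically linear, with influence functions $\psi_{\sigma^2}$ and $\psi_{\nu^2}$. On an i.i.d. sample, the estimator

$$\frac1n\sum_{i=1}^nf(V_i,Y_i)-\frac{\mu(1-R_Y^2)}2\hat\sigma^2+\frac{\lambda}{2(1-R_D^2)}\hat\nu^2$$

is then asymptotically linear, with influence function

$$f-Ef-\frac{\mu(1-R_Y^2)}2\psi_{\sigma^2}+\frac{\lambda}{2(1-R_D^2)}\psi_{\nu^2}.$$

If this function has positive variance, the usual one-sided confidence limit is asymptotically valid for $\theta_+$. By Theorem 3, the quantity being estimated can be made arbitrarily close to $\theta_+$. We make no efficiency claim for data-driven sequences of certificates.

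## 5. An Example with Binary Treatment and Outcome

Suppose there are no covariates, and that $D$ and $Y$ are observed to be independent fair coins. For the ATE we have $\theta_s=0$, $\sigma=1/2$ and $\nu=2$. The CCNSS bound is $C_YC_D$.

**Proposition 1.** *If $C_Y^2+2C_YC_D\le1$, then $\theta_+=C_YC_D$. Otherwise, $\theta_+$ is the unique $\beta\in(0,1/2)$ with*

$$\frac{2\beta^2(1-\beta)}{1-2\beta}=C_D^2(1+C_Y^2). \tag{8}$$

| $R_Y^2$ | $R_D^2$ | CCNSS bound | Sharp bound |
|---|---|---|---|
| 0.1 | 0.1 | 0.105 | 0.105 |
| 0.5 | 0.2 | 0.354 | 0.317 |
| 0.5 | 1/3 | 0.500 | 0.380 |
| 1 | 0.2 | 0.500 | 0.344 |

CCNSS suggest capping their bound at the no-assumption bound of Manski (1990). That bound is $1/2$ here, so the cap changes no row.

In the last row, the weight error $H=2\epsilon$ has conditional mean zero, has norm $b$, and keeps $|\alpha|\ge1$ in each arm. It gives a bias of $1/2$. The whole improvement in that row therefore comes from requiring a single confounder to generate the weights of both arms.

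## 6. Conclusion

We have determined the identified set in the sensitivity model of CCNSS, up to its endpoints, for their nonparametric estimands and their partially linear model. We have also found when their bound is already sharp.

Three questions remain. For the ATE with a general outcome, our answer is a linear program rather than a formula like (3). We have not treated restricted regression spaces other than the partially linear one. Efficient estimation of the endpoints is also open.

## Appendix A. Preliminaries

### A.1 Standard facts

For a mean-zero variable $W$, let $I[W](s)$ be minus the integral of its quantile function over $[0,s]$. Write $I_v[W]$ for the same object given $V=v$. Every continuous concave function on $[0,1]$ that vanishes at both ends is of this form. Moreover,

$$EW^2=\int_0^1(I[W]')^2,\qquad \sup_s|I[W]-I[\tilde W]|\le E|W-\tilde W|.$$

We use three published results.

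1. $W$ is below $\tilde W$ in convex order if and only if $I[W]\le I[\tilde W]$ (Shaked and Shanthikumar, 2007, Theorem 3.A.5).
2. If two probability kernels are in convex order at each $v$, then they have a martingale coupling that is measurable in $v$ (Strassen's theorem in the form of Leskelä and Vihola, 2017).
3. For a bounded continuous cost, optimal couplings of two kernels can be chosen measurably in $v$ (Villani, 2009, Corollary 5.22).

### A.2 Three lemmas

**Lemma 1 (Envelopes).** *Let $O\subseteq\mathbb R^k$ be open and convex, let $W$ be a random element, and let $z(W)\in O$. Let $\Lambda(w,z)$ be measurable in $w$ and continuous in $z\in O$. Let $\bar\Lambda(w,\cdot)$ be its least concave majorant, which may be infinite. Then there are random vectors $Z_n$, each equal to $z(W)$ or to one of finitely many constants in $O$, such that*

$$E[Z_n\mid W]=z(W),\qquad \Lambda(W,z(W))\le E[\Lambda(W,Z_n)\mid W]\uparrow\bar\Lambda(W,z(W)).$$

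*Proof.* Consider the laws with mean $z(w)$ that are supported on $z(w)$ and the first $n$ rational points of $O$. Maximize the mean of $\Lambda(w,\cdot)$ over them. This linear program has finitely many basic solutions, so a maximizer can be chosen measurably.

The optimal values increase with $n$ and are at most $\bar\Lambda(w,z(w))$. Their limit is at least the concave hull, evaluated at $z(w)$, of $\Lambda(w,\cdot)$ restricted to rational points. This hull is either continuous on $O$ or identically infinite. It therefore majorizes $\Lambda(w,\cdot)$, and hence $\bar\Lambda(w,\cdot)$. ∎

In the next lemma the outcome is a square-integrable vector $Z\in\mathbb R^k$. Fix a symmetric matrix $A$ and $\lambda>0$. For a design and a square-integrable function $\gamma(V,U)\in\mathbb R^k$, put

$$\mathcal L(U,\gamma)=E\big[\alpha\gamma_1-\tfrac\lambda2\alpha^2-\gamma'A\gamma\big].$$

Let $J$ be the supremum of $\mathcal L(U,E[Z\mid V,U])$ over completions.

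**Lemma 2 (Duality).** *Let Assumption 1(b) hold. For each $\delta>0$ there is a function $\phi(v,z)$, convex in $z$ and of quadratic growth, such that for all designs and all $\gamma$,*

$$\mathcal L(U,\gamma)-E\phi(V,\gamma)+E\phi(V,Z)\le J+\delta .$$

*Proof.* Let $F$ be the law of $Z$ given $V$. Define $J(\tilde F)$ in the same way for the conditional law $\tilde F$ of any square-integrable outcome $\tilde Z$. It is finite, because $\alpha\gamma_1-\lambda\alpha^2/2\le\gamma_1^2/(2\lambda)$. It is concave, by mixing.

Let $\mathcal N$ be the standard Gaussian measure on $\mathbb R^k$. The map

$$\iota(\tilde F)=\big(E[e^{it'\tilde Z}\mid V=v],\ E|\tilde Z|^2\big)$$

is an affine injection into $L^2(P_V\otimes\mathcal N;\mathbb C)\times\mathbb R$, which we view as a real Hilbert space.

*Step 1: upper semicontinuity at $F$.* Let $\iota(F_n)\to\iota(F)$. Any subsequence has a further subsequence along which the characteristic functions converge for almost every $(v,t)$. By Lévy's theorem, $F_n(\cdot\mid v)\to F(\cdot\mid v)$ weakly for almost every $v$.

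Couple these laws optimally for the cost $\min(|z-\tilde z|,1)$. This gives $Z_n\to Z$ in probability. The second moments also converge, so $\|Z_n-Z\|\to0$.

Take completions of $F_n$ that are within $1/n$ of optimal. Comparison with the trivial completion shows that their norms $\|\alpha_n\|$ are bounded. Draw $Z$ given $(V,Z_n)$ from the coupling, conditionally independently of $U$. This gives a completion of $F$ with the same design. Its regression differs from that of $Z_n$ by at most $\|Z_n-Z\|$ in $L^2$. Hence $J(F_n)\le J+o(1)$.

*Step 2: separation.* By Step 1, the point $(\iota(F),J+\delta)$ lies outside the closure of the convex set $\{(\iota(\tilde F),s):s\le J(\tilde F)\}$. A strictly separating hyperplane cannot be vertical, because the set contains $(\iota(F),J)$. Thus

$$J(\tilde F)\le J+\delta+E\phi_0(V,\tilde Z)-E\phi_0(V,Z)\qquad\text{for all }\tilde F, \tag{9}$$

where $\phi_0(v,z)=\mathrm{Re}\int\zeta(v,t)e^{it'z}\,d\mathcal N(t)+C|z|^2$ for some square-integrable $\zeta$ and some real $C$. This function is continuous in $z$ and has quadratic growth.

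*Step 3: convexification.* Let $\phi(v,\cdot)$ be the convex envelope of $\phi_0(v,\cdot)$. Given a design and $\gamma$, apply Lemma 1 with $W=(V,U)$, $z(W)=\gamma$ and $\Lambda=-\phi_0$. Each resulting $Z_n$ is a square-integrable outcome with long regression $\gamma$. By (9) and monotone convergence,

$$\mathcal L(U,\gamma)\le J+\delta+E\phi(V,\gamma)-E\phi_0(V,Z).$$

Taking $\gamma=0$ shows that $\phi(V,0)$ is integrable. The inequalities $2\phi(v,0)-\phi_0(v,-z)\le\phi(v,z)\le\phi_0(v,z)$ then give quadratic growth. Since $E\phi(V,Z)\le E\phi_0(V,Z)$, the lemma follows. ∎

**Lemma 3 (Realization).** *For a policy functional, consider any conditional law on $[0,\infty)$ with mean $c(V)$ and finite unconditional second moment. It is the law of $\omega$ given $V$ in some design.*

*Proof.* Let $L(v,\cdot)$ be the quantile function of the given law divided by $c(v)$, with $L=1$ where $c=0$. It is a probability density on $(0,1)$.

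Given $V=v$, let $U=(U_i)_{i\in\mathbb Z}$ have independent coordinates. For $i\ge1$, give coordinate $N(v)+i$ the density $L(T^iv,\cdot)$ if $\ell$ is positive at each of $v,Tv,\dots,T^{i-1}v$. Make all other coordinates uniform. Call this law $\Pi_v$.

If $\ell(v)>0$, then $\Pi_v$ and $\Pi_{Tv}$ differ only in coordinate $N(Tv)$, and $d\Pi_v/d\Pi_{Tv}=L(Tv,u_{N(Tv)})$. The function $c$ represents the short functional $\gamma_s\mapsto E\,\ell(V)\gamma_s(TV)$. Hence, for every $\gamma\ge0$,

$$E\,\ell(V)\gamma(TV,U)=E\,c(V)L(V,U_{N(V)})\,\gamma(V,U).$$

So $\omega=c(V)L(V,U_{N(V)})$. This has the required law, because $U_{N(V)}$ is uniform given $V$. ∎

## Appendix B. Deferred Proofs

### B.1 Proof of Theorem 2

*Validity.* For any certificate and any completion, the definition of $f^*$ and Jensen's inequality give

$$\theta\le Ef^*(V,\alpha)+Ef(V,g),\qquad Ef(V,g)\le Ef(V,Y)-\tfrac\mu2E(Y-g)^2. \tag{10}$$

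Under (2), these imply $\theta\le\mathcal B(\lambda,\mu,f)$.

*Sharpness.* Define

$$\mathcal M(\lambda,\mu)=\sup_{\text{completions}}\Big\{\theta+\tfrac\mu2(a^2-\|G\|^2)+\tfrac\lambda2(b^2-\|H\|^2)\Big\}.$$

By mixing, the triples $(\|G\|^2,\|H\|^2,\theta)$ form a convex set. It contains the strictly feasible point $(0,0,\theta_s)$, and $\theta_+$ is finite. Lagrange duality therefore gives $\lambda,\mu\ge0$ with $\mathcal M(\lambda,\mu)=\theta_+$.

Fix $\delta>0$. Raising both multipliers by $\eta$ raises $\mathcal M$ by at most $\eta(a^2+b^2)/2$. We may thus assume that $\lambda,\mu>0$ and $\mathcal M\le\theta_++\delta$. If $\lambda\mu\ge1$, then $EGH\le\frac\mu2\|G\|^2+\frac\lambda2\|H\|^2$, so $\mathcal M=\theta_s+(\mu a^2+\lambda b^2)/2$. Lowering $\mu$ to $1/\lambda$ then does not increase $\mathcal M$. We may therefore also assume that $\lambda\mu\le1$.

Apply Lemma 2 with $Z=Y$ and $A=\mu/2$, and set $f=\phi+\mu y^2/2$. For every design and every $\gamma$,

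$$E\big[\alpha\gamma-f(V,\gamma)-\tfrac\lambda2\alpha^2\big]+Ef(V,Y)\le J+\tfrac\mu2EY^2+\delta .$$

Let $\gamma$ maximize $\alpha y-f(V,y)$ over the first $n$ rationals $y$. By monotone convergence, we may replace $\alpha\gamma-f(V,\gamma)$ by $f^*(V,\alpha)$. Since $EY^2-Eg^2=\sigma^2-\|G\|^2$, we obtain

$$\mathcal B(\lambda,\mu,f)\le J+\tfrac\mu2(EY^2-\underline\sigma^2)+\tfrac\lambda2\bar\nu^2+\delta=\mathcal M(\lambda,\mu)+\delta\le\theta_++2\delta .$$

*Part (ii).* Let $\theta\in(\theta_-,\theta_+)$. There are $w\in[0,1)$ and a completion satisfying (2), with parameter $\tilde\theta$, such that $\theta-\theta_s=w(\tilde\theta-\theta_s)$.

Completions in which $Y$ and $U$ are independent given $V$ have $G=0$ and no bias. By the hypothesis and by mixing, they take every value of $\|H\|^2$. Mix the first completion, with weight $w$, with a suitable one of these. The result has parameter $\theta$, $\|H\|=b$ and $\|G\|\le a$.

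Now write $Y$ as a function of $(V,U,\xi)$, with $\xi$ uniform and independent of $(V,U)$. By Assumption 1(a), adding $\xi$ to $U$ leaves $\alpha$ and $\theta=E\alpha Y$ unchanged. It raises $\|G\|$ to $\sigma\ge a$. A mixture of the completions with and without $\xi$ has $\|G\|=a$. Its correlation is $\rho=(\theta-\theta_s)/(ab)$. Together with (1), this proves the last claim. ∎

### B.2 Proof of Theorem 1

Section 2.3 proved "$\le$". By Theorem 2, it remains to show that each finite $\mathcal B(\lambda,\mu,f)$ is at least the right side of (3). For $w\ge0$, let

$$\Lambda(v,w)=f^*(v,\ell_0(v)+w)-\tfrac\lambda2w^2\ \ge\ -f(v,0)-\tfrac\lambda2w^2 .$$

Where $c>0$, let $\bar\Lambda$ be its concave envelope on $(0,\infty)$, evaluated at $c$. Where $c=0$, let $\bar\Lambda=\Lambda(v,0)$. Since $\bar\nu^2-E\alpha^2=\bar\omega^2-E\omega^2$, Lemmas 1 and 3 give

$$\mathcal B\ge Ef(V,Y)-\tfrac\mu2\underline\sigma^2+\tfrac\lambda2\bar\omega^2+E\bar\Lambda . \tag{11}$$

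In particular, $\bar\Lambda$ is integrable.

Where $c>0$, let $j+tw$ be the supporting line of the envelope at $c$, with $t$ the right derivative. It majorizes $\Lambda$ on $[0,\infty)$. Evaluating it at $w=0$ and at $w=2c$ gives

$$|ct|\le\bar\Lambda+f(V,0)+2\lambda c^2 .$$

Hence $ct$ and $j=\bar\Lambda-ct$ are integrable. Where $c=0$, set $j=\bar\Lambda$, $t=+\infty$ and $ct=0$.

Put $\tilde f=f+j-\ell_0y$. The inequality $f(v,y)\ge(\ell_0+w)y-f^*(v,\ell_0+w)$, at $w=(y-t)_+/\lambda$, gives $\tilde f\ge(y-t)_+^2/(2\lambda)\ge0$. Let $h(v)$ be the minimizer of $\tilde f(v,\cdot)$. Strong convexity and nonnegativity give $\tilde f\ge\mu(y-h)^2/2$. With $r^2=\lambda\mu\le1$, inequality (11) now yields

$$\mathcal B\ge E\ell_0Y+E\,ct+\frac1{2\lambda}\Big[E\max\{(Y-t)_+^2,r^2(Y-h)^2\}-r^2\underline\sigma^2\Big]+\frac\lambda2\bar\omega^2 .$$

The bracket is finite, so $h$ and the negative part of $t$ are square-integrable. It is nonnegative, because $E(Y-h)^2\ge\sigma^2$. By the inequality of arithmetic and geometric means, the last two terms are at least $\bar\omega$ times the square root of the bracket. Finally, replace $t$ by the square-integrable function $\min(t,n)$ and use dominated convergence. ∎

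### B.3 Proof of Theorem 3

In (6), put $y_d=g(d,X,U)$ and $\pi=P(D=1\mid X,U)$, and take expectations. This gives $\theta\le Ef(V,g)+\frac\lambda2E\alpha^2$. The second inequality of (10) then proves "$\le$".

Conversely, take a certificate with finite value, and let

$$\Lambda(x,\pi)=\pi f^*\big(1,x,\tfrac1\pi\big)+(1-\pi)f^*\big(0,x,\tfrac{-1}{1-\pi}\big)-\frac\lambda{2\pi(1-\pi)}.$$

Any conditional law of $\pi$ with mean $p$ and $E[1/(\pi(1-\pi))]<\infty$ defines a design: take $U=\pi$ and draw $D$ as Bernoulli$(\pi)$. Let $\bar\Lambda$ be the concave envelope of $\Lambda(X,\cdot)$, evaluated at $p$. By Lemma 1, $E\bar\Lambda$ is at most the supremum in (4), and $\bar\Lambda$ is integrable.

Let $\pi j_1(x)+(1-\pi)j_0(x)$ be the supporting line at $p$ given by the right derivative. It majorizes $\Lambda$. This says exactly that $f+j_d(x)$ satisfies (6).

It remains to check integrability. Evaluate the line at $\pi=p\pm p(1-p)/2$ and use $f^*(v,\cdot)\ge-f(v,0)$. This gives

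$$\tfrac12p(1-p)|j_1-j_0|\le|\bar\Lambda|+\tfrac32E\big[|f(V,0)|\,\big|\,X\big]+\frac{2\lambda}{p(1-p)},$$

and the right side is integrable. Since $j_D=\bar\Lambda+(D-p)(j_1-j_0)$, the variable $j_D(X)$ is integrable with mean $E\bar\Lambda$. Hence the objective in (5) at $f+j_d$ is at most $\mathcal B(\lambda,\mu,f)$. Theorem 2 completes the proof. ∎

### B.4 Proof of Theorem 4

**Part (i).** Let $\kappa=b/a$. We first construct a design whose representer error $H^*$ has $\|H^*\|^2=\tau(\kappa)$ and two further properties.

- (P1) $I_v[H^*]\le\kappa I_v$.
- (P2) If a sequence of designs has $I_v[H_n]\le\kappa I_v+\delta_n(v)$, with $\delta_n\to0$ almost surely, then $\limsup_nI_v[H_n]\le I_v[H^*]$ pointwise, for almost every $v$.

Property (P1) implies that $H^*$ is square-integrable.

*Policy functionals.* A mean-zero $H$ satisfies $H\ge-c$ if and only if $I_v[H](s)\le cs$ for all $s$. Define the law of $H^*$ by $I_v[H^*](s)=\min\{cs,\kappa I_v(s)\}$, and apply Lemma 3. Both properties are immediate.

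*The ATE.* Fix $x$. Let $P_d$ be the law of $U$ given $D=d$ and $X=x$, and let $L=dP_0/dP_1$. By Bayes' rule,

$$H=\tfrac{1-p}p(L-1)\ \text{ if }D=1,\qquad H=\tfrac p{1-p}(1-1/L)\ \text{ if }D=0.$$

Let $K(s)$ be the integral over $[0,s]$ of the quantile function of $L$ under $P_1$. The lowest values of $L$ that have $P_1$-mass $s$ have $P_0$-mass $K(s)$. Both expressions for $H$ increase in $L$, so

$$I_{1,x}[H](s)=\tfrac{1-p}p\big(s-K(s)\big),\qquad I_{0,x}[H](t)=\tfrac p{1-p}\big(K^{-1}(t)-t\big). \tag{12}$$

Let $\mathcal C\subseteq[0,1]^2$ be the set of pairs $(s,t)$ that satisfy both inequalities in (7). It is compact and convex, and it contains the diagonal. Its lower boundary $K_x$ is therefore convex and continuous, with $K_x(0)=0$. The first inequality gives $K_x(1)=1$, and the second gives $K_x(s)>0$ for $s>0$.

Thus $K_x'$ is a positive nondecreasing density on $(0,1)$. Let $P_1$ be uniform and let $P_0$ have this density. The resulting $H^*$ has $\|H^*\|^2=\tau(\kappa)$ by direct calculation, and it satisfies (P1) by (12).

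Under the hypothesis of (P2), equation (12) shows that all limit points of $(s,K_n(s))$ and of $(K_n^{-1}(t),t)$ lie in $\mathcal C$. Hence $\liminf K_n\ge K_x$ and $\limsup K_n^{-1}\le K_x^{-1}$. This proves (P2).

*Sufficiency.* By (P1) and Strassen's theorem, we can draw $\epsilon$ given $(V,H^*)$, conditionally independently of $U$, so that it has the observed law and $G=H^*/\kappa$. Then

$$(\|G\|^2,\|H\|^2,EGH)=\tau(\kappa)\,(\kappa^{-2},1,\kappa^{-1}).$$

If $b^2\le\tau(\kappa)$, give this completion weight $b^2/\tau(\kappa)$ and mix it with the trivial one. The triple becomes $(a^2,b^2,ab)$.

*Necessity.* Suppose that completions satisfying (2) have $EG_nH_n\to ab$. Then $\|G_n\|\to a$, and

$$\|H_n-\kappa G_n\|^2\le2b^2-2\kappa EG_nH_n\to0.$$

Along a subsequence, $\delta_n=E[\,|H_n-\kappa G_n|\mid V]\to0$ almost surely. Since $I_v[G_n]\le I_v$, property (P2) applies and gives $\limsup I_v[\kappa G_n]\le I_v[H^*]$.

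Given $V=v$, the variables $G_n^2$ are uniformly integrable, because each $G_n$ is a conditional expectation of $\epsilon$. Their quantile functions are therefore relatively compact in $L^2(0,1)$. Every limit law of $\kappa G_n$ is below that of $H^*$ in convex order. Hence

$$\limsup_n\kappa^2E[G_n^2\mid V]\le E[(H^*)^2\mid V].$$

The reverse Fatou lemma, with dominating function $\kappa^2E[\epsilon^2\mid V]$, gives $b^2=\kappa^2a^2\le\tau(\kappa)$.

**Part (ii).** We have $E|H|\le2Ec$ for policy functionals and $E|H|\le4$ for the ATE. For every $n$,

$$|\theta-\theta_s|=|E\epsilon H|\le nE|H|+b\,\|\epsilon1\{|\epsilon|>n\}\|.$$

Divide by $ab$, let $b\to\infty$, and then let $n\to\infty$.

**Part (iii).** Fix $\kappa\in\mathbb R$ and $\delta>0$, and identify $[0,1)$ with the circle. Write $\epsilon=Q_V(\xi_0)$, with $\xi_0$ uniform and independent of $V$. Obtain $\xi$ by adding to $\xi_0$ independent noise whose density is a Fejér kernel. Then $\xi$ is uniform and independent of $V$. The function $G=E[\epsilon\mid V,\xi]$ is a trigonometric polynomial in $\xi$ with no constant term. If the order of the kernel is large, then $\|G-\epsilon\|\le\delta$.

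Approximate the coefficients of $\kappa G$ in $L^2(P_V)$ by bounded functions with bounded continuous derivatives in $d$. This gives a trigonometric polynomial $\eta(V,\xi)$, with no constant term, such that $\|\eta-\kappa G\|\le\delta$. Let $\Gamma(v,\cdot)$ be its periodic primitive with mean zero.

For large $n$, the function $1-\Gamma(v,\cdot)/n$ is a density with values in $[1/2,3/2]$. Let $\zeta$ be its $\xi$-quantile, so that $\zeta=\xi+O(1/n)$ uniformly. Set

$$U=\zeta-nD\pmod 1 .$$

The pairs $(V,U)$ and $(V,\xi)$ determine each other, so the regression error is $G$. The density of $U$ given $V$ is $q(u\mid v)=1-\Gamma(v,u+nd)/n$. Since $\varphi(d\mid x,u)$ is proportional in $d$ to $\varphi(d\mid x)q(u\mid d,x)$, this is a design. Its representer error is

$$H=-\partial_d\log q=\frac{\eta(V,\zeta)+\partial_d\Gamma(V,\zeta)/n}{1-\Gamma(V,\zeta)/n}=\eta(V,\xi)+O(1/n),$$

again uniformly.

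The triple $(\|G\|^2,\|H\|^2,EGH)$ can therefore be made arbitrarily close to $\sigma^2(1,\kappa^2,\kappa)$. Take $\kappa=\pm b/a$, give this completion a weight just below $a^2/\sigma^2$, and mix it with the trivial one. Then (2) holds, and the bias is arbitrarily close to $\pm ab$. ∎

In the last construction, the long regression is continuously differentiable in $d$ whenever $g_s$ and the Fourier coefficients of $Q_{d,x}$ are.

### B.5 Proof of Theorem 5

Let $\mathcal O$ be the set of matrices $E\,\mathrm{Var}(Z\mid X,U)=\mathrm I-EMM'$, where $M=E[Z\mid X,U]$. It is convex by mixing. The correspondence between triples and matrices with $\Omega_{11}>0$ is continuous in both directions.

**Part (i).** Take $A$ and $f$ as in the statement. Jensen's inequality gives

$$Ef(X,Z)-\mathrm{tr}A\ge E[f(X,M)-M'AM]\ge-EM'AM.$$

So the stated inequalities hold on $\mathcal O$, and hence on its closure.

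Conversely, fix $A$ and $\delta>0$. Apply Lemma 2 with $V=X$ and the zero functional, for which $\alpha=0$ and every $U$ gives a design. Let $j(x)=\sup_z\{-z'Az-\phi(x,z)\}\ge-\phi(x,0)$. Optimizing $\gamma$ over rational points, as in B.1, gives $Ej+E\phi(X,Z)\le J+\delta$.

The function $f=\phi+j+z'Az$ is then nonnegative, has quadratic growth, and satisfies

$$Ef(X,Z)\le J+\mathrm{tr}A+\delta=\sup_{\tilde\Omega\in\mathcal O}\mathrm{tr}(A\tilde\Omega)+\delta .$$

A matrix that satisfies all the inequalities therefore cannot be strictly separated from $\mathcal O$. It lies in the closure of $\mathcal O$.

**Part (ii).** We have $\det(\mathrm I-\Omega)=R_Y^2R_D^2-\beta^2(1-R_D^2)$. So $|\beta|=C_YC_D$ implies $\mathrm I-\Omega=w\,ee'$ for a unit vector $e$ and some $w\in(0,1]$. Under rotation invariance, $U=e'Z$ gives $M=ee'Z$ and $EMM'=ee'$. Mixing with the trivial completion gives every $w$.

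Conversely, use sharpness at $R_Y^2=1$, where $w=1$. For each unit vector $e$ off the coordinate axes, there are confounders with $EM_nM_n'\to ee'$. If $e_\perp$ is a unit vector orthogonal to $e$, then $\|e_\perp'M_n\|\to0$ and $\|e'Z-e'M_n\|\to0$. For bounded $\chi(X)$ and real $t$, it follows that

$$E\big[\chi\,e_\perp'Z\exp(ite'Z)\big]=\lim_nE\big[\chi\,e_\perp'Z\exp(ite'M_n)\big]=\lim_nE\big[\chi\,e_\perp'M_n\exp(ite'M_n)\big]=0 .$$

Apply this to a countable dense set of pairs $(t,e)$. Almost surely, the conditional characteristic function of $Z$ is continuously differentiable and has zero angular derivative. It is therefore radial, so the conditional law is rotation invariant. ∎

### B.6 Proof of Proposition 1

Here $I_v(s)=\min(s,1-s)/2$ and $\kappa=4C_D/C_Y$. The curve (7) has slopes $1/l$ and $l$, where $l=1+2C_D/C_Y$. This gives $\tau(\kappa)=(l-1)^2/l$. The condition $b^2\le\tau(\kappa)$ becomes $C_Y^2+2C_YC_D\le1$, so the first case follows from Theorem 4.

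Now suppose this condition fails. The left side of (8) increases from $0$ to $\infty$ on $(0,1/2)$. Evaluating it at $(1-C_Y^2)/2$ shows that the root satisfies $z:=1-2\beta<C_Y^2$.

*Attainment.* Put $w=1/(1+C_Y^2)$. Let $U$ take three values, with probabilities $(w,\,1-w-wz,\,wz)$ among the treated and the reversed probabilities among the controls. Let $Y$ be Bernoulli with

$$g(1,\cdot)=\big(1-\tfrac1{2w},\,1,\,1\big),\qquad g(0,\cdot)=\big(0,\,0,\,\tfrac1{2w}\big).$$

This reproduces the observed law. It gives $\|G\|^2=C_Y^2/4=a^2$, $\|H\|^2=w(1-z)^2(1+z)/z=b^2$ and $\theta=(1-z)/2=\beta$.

*Upper bound.* In any completion satisfying (2), set $x_1=1-g(1,U)$, $x_0=g(0,U)$, $\pi_1=\pi$ and $\pi_0=1-\pi$. Then $x_d\ge0$, and

$$\theta=1-E(x_0+x_1),\qquad E\sum_d\pi_dx_d=\tfrac12,\qquad E\sum_d\pi_dx_d^2\le\tfrac14(1+C_Y^2).$$

The function $\psi(\pi)=(2\pi-1)_+/\sqrt{1-\pi}$ is convex on $(0,1)$. Its tangent at $\pi_*=1/(2-2\beta)$ has positive slope and is nonpositive at $1/2$. We can therefore write the tangent as $(k\pi-1)/r$, with $k,r>0$. Also,

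$$E\sum_d\frac{\psi(\pi_d)^2}{\pi_d}=E\frac1{\pi(1-\pi)}-4\le4C_D^2 .$$

Using $k\pi_d-1\le r\psi(\pi_d)$ and the Cauchy–Schwarz inequality, we obtain

$$\theta=1-\frac k2+E\sum_d(k\pi_d-1)x_d\le1-\frac k2+rC_D\sqrt{1+C_Y^2}.$$

Equation (8) says that $C_D\sqrt{1+C_Y^2}=\psi(\pi_*)/(2\pi_*)$. Since $r\psi(\pi_*)=k\pi_*-1$, the right side equals $1-1/(2\pi_*)=\beta$. ∎
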